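\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\ind}{\operatorname{ind}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Robin Function of a Polygon and the Osculating Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the largest number of critical points that the Robin function of a polygon with $k$ convex vertices can have. The answer is $2k-5$, of which at most $k-2$ are local minima. Reflex vertices do not enter the count, so the same bounds hold for domains bounded by $k$ concave arcs of arbitrary shape. More generally, we show that the density of the hyperbolic metric of a polygonal domain with $k$ convex vertices and $h$ holes has at most $2k+5h-5$ critical points, counted with multiplicity, and that this is attained for all $k\geq3$ and $h\geq0$. For the plane with $n$ punctures we obtain the bound $5n-7$, in which the factor $5$ is optimal. The critical points are realized as fixed points of an anti-holomorphic map built from the Riemann map, and the singular values of this map are counted by a topological argument.
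\end{abstract}

\section{Introduction}\label{sec:Intro}
In this article we count the critical points of the Robin function of a non-convex polygon. We obtain a sharp upper bound, and extend it to domains with concave sides and to the hyperbolic metric of multiply connected domains.

The Robin function is the regular part of the Green function, restricted to the diagonal. Its critical points are the rest positions of a point vortex and the concentration points in a number of nonlinear elliptic problems \cite{BF,GGLY}. They are also the roots of Gakhov's equation in the theory of inverse boundary value problems \cite{Aksentev}. If $\Omega$ is simply connected and $\varphi:\D\rightarrow\Omega$ is a Riemann map, then the Robin function is a positive multiple of $-\log r$, where $r$ is the {\it conformal radius}:
\begin{equation}\label{eqn:Radius}
r(\varphi(z))=(1-|z|^2)|\varphi'(z)|.
\end{equation}

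The first example is the disk, for which $r(w)=1-|w|^2$ has a single critical point. By the theorems of Haegi and of Caffarelli \& Friedman, every bounded convex domain shares this property \cite{Haegi,CF,Gustafsson}. Without convexity there may be any number of critical points, as a chain of rooms joined by narrow doors shows. Our concern is with what limits this number.\\

We proceed in the following order. In the rest of Section \ref{sec:Intro} we state the main theorem and introduce an anti-holomorphic map $\sigma$ whose fixed points correspond to the critical points of $r$. In Section \ref{sec:Singular} we bound the number of singular values of $\sigma$. The observation behind this bound is that $\Delta r$ is subharmonic, and that its critical points are those of $r$ together with those of $\sigma$. In Section \ref{sec:Counting} we deduce the main theorem and construct extremal domains. Section \ref{sec:Punctured} treats the punctured plane.\\

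{\it General notation:} $\D_\delta(v)$ is the disk of radius $\delta$ about $v$, $\D=\D_1(0)$, $\Cl$ denotes closure, and $\chi$ the Euler characteristic. A {\it hole} of a set $X\subset\C$ is a bounded component of $\C\setminus X$. We write $\{f,z\}$ for the Schwarzian derivative and identify the gradient of a real function $f$ with $2\overline{\partial}f$. If a vector field $Y$ does not vanish on the boundary of a compact planar region $K$, then $\deg(Y,K)$ is its total winding number along $\partial K$. The critical set of $r$ is denoted by $\Crit(r)$. For an isolated $w\in\Crit(r)$, $\ind(w)$ is the index of $\nabla r$, and the {\it multiplicity} $\mu(w)$ is the codimension of the ideal $(r_x,r_y)$ in the ring of real analytic germs at $w$. Thus $\mu(w)=1$ iff $w$ is non-degenerate.

\subsection{Simply Connected Domains}
The problem of counting critical points of the Robin function beyond the convex case is discussed by Gladiali, Grossi, Luo \& Yan \cite{GGLY}, who note how few results are available and give exact counts for domains with one small hole. Other work gives conditions under which the extremum is unique, see for instance \cite{Kuhnau,KR}. For non-convex polygons, Kalmoun, Nasser \& Hazaa \cite{KNH} study the equilibria and their bifurcations numerically. Lundberg \& Ramachandran \cite{LR} ask for geometric upper bounds in the parallel problem for the torsion function, see also \cite{ELR}. To our knowledge, no sharp bound for the Robin function of a general polygon has been given.

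A vertex is called {\it convex} if its interior angle is less than $\pi$, and {\it reflex} if the angle exceeds $\pi$.

\begin{theorem}\label{thm:Polygon}
The Robin function of a simple polygon with $k$ convex vertices has at most $2k-5$ critical points, counted with multiplicity, and at most $k-2$ local minima. For each $k\geq3$ there is a polygon attaining both bounds.
\end{theorem}

The case $k=3$ is a uniqueness theorem at the opposite extreme from convexity. Together with the convex case, it gives the following.

\begin{corollary}
The Robin function of a simple polygon with three convex vertices and any number of reflex vertices has exactly one critical point, and this point is non-degenerate. The Robin function of a simple $n$-gon, $n\geq4$, has at most $2n-7$ critical points. In particular it has exactly one in every quadrilateral.
\end{corollary}

\subsection{Multiply Connected Domains}
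Equation \ref{eqn:Radius} defines a function $r$ on any hyperbolic domain $\Omega\subset\C$ if we take $\varphi:\D\rightarrow\Omega$ to be a universal covering map. This is the {\it hyperbolic radius}, the reciprocal of the density of the hyperbolic metric. It increases with the domain. Comparison with a punctured disk therefore shows that $r\to0$ at $\partial\Omega$ when $\Omega$ is bounded. For multiply connected $\Omega$ the function $-\log r$ differs from the Robin function, and our results in that case concern $r$ only.

A {\it polygonal domain} is a bounded domain whose boundary is a finite disjoint union of simple closed polygons.

\begin{definition}[Domain of type $(k,h)$]\label{def:Type}
Let $k\geq3$ and $h\geq0$. A bounded domain with $h$ holes is {\it of type $(k,h)$} if it is a Carath\'eodory limit of polygonal domains, each having $h$ holes and at most $k$ convex vertices.
\end{definition}

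For example, suppose $\partial\Omega$ consists of $h+1$ disjoint piecewise $C^2$ Jordan curves whose smooth pieces are concave (of non-positive curvature, as seen from $\Omega$). If the interior angles lie in $(0,2\pi)$ and $k$ of them are less than $\pi$, then inscribed polygons show that $\Omega$ is of type $(k,h)$. Removing from the interior of $\Omega$ any compact convex set, even a point, gives a domain of type $(k,h+1)$. The main result of the paper is the following, of which Theorem \ref{thm:Polygon} is a special case.

\begin{theorem}\label{thm:Main}
Let $\Omega$ be of type $(k,h)$. Then $r$ has at most $k+2h-2$ local maxima, and
$$\sum_{w\in\Crit(r)}\mu(w)\leq 2k+5h-5.$$
For all $k\geq3$ and $h\geq0$ there is a polygonal domain with $k$ convex vertices and $h$ holes for which both bounds are attained and all critical points are non-degenerate.
\end{theorem}

Some restriction on convex boundary arcs is needed, since the hyperbolic radius of a round annulus has a whole circle of maxima.

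\subsection{The Osculating Reflection}\label{subsec:Reflection}
Let $\Omega\subset\C$ be hyperbolic, and let $\psi$ be a local inverse of $\varphi$. We will work with three functions on $\Omega$,
$$p:=\partial r,\qquad u:=\partial\overline{\partial}r=\tfrac14\Delta r,\qquad q:=-\tfrac12\{\psi,w\}.$$
The function $q$ is holomorphic and does not depend on the branch of $\psi$.

\begin{lemma}\label{lemma:Identities}
We have
\begin{equation}\label{eqn:Identities}
\partial^2r=qr,\qquad ru=|p|^2-1,\qquad \partial u=q\overline{p},\qquad \partial\overline{\partial}u=|q|^2r.
\end{equation}
In particular $u$ is subharmonic and $\nabla u=\overline{q\,\nabla r}$. Moreover $u=-1/r$ on $\Crit(r)$, so $r$ has no local minima.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lemma:Identities}]
The functions $y_1=(\psi')^{-1/2}$ and $y_2=\psi y_1$ solve $y''=qy$ and have Wronskian $1$, and $r=|y_1|^2-|y_2|^2$. This gives the first identity, as well as $ru-|p|^2=-|y_1y_2'-y_1'y_2|^2=-1$. Applying $\overline{\partial}$ to the first identity gives the third, and applying it once more gives the fourth.
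\end{proof}

The second identity is Liouville's equation. For earlier studies of $\nabla r$ and $\Delta r$ see \cite{AW,Kovalev}.

For $z\in\D$, let $M_z$ be the M\"obius map which agrees with $\varphi$ to second order at $z$. Its pole is $z+2\varphi'(z)/\varphi''(z)$.

\begin{definition}[Osculating reflection]
The {\it osculating reflection} $\sigma:\D\rightarrow\Ch$ sends $z$ to the reflection in $\partial\D$ of the pole of $M_z$. That is,
$$\sigma=\overline{R},\qquad R=\frac{a}{1+za},\qquad a=\frac{\varphi''}{2\varphi'}.$$
\end{definition}

\begin{lemma}\label{lemma:Reflection}
Let $W:=\{u<0\}=\{|p|<1\}$. The map $\sigma$ commutes with the deck transformations of $\varphi$, and for $w=\varphi(z)$:
\begin{enumerate}
\item $\sigma(z)=z$ iff $w\in\Crit(r)$;
\item $\sigma(z)\in\D$ iff $w\in W$, and in this case
\begin{equation}\label{eqn:Pullback}
\frac{|d\sigma|}{1-|\sigma|^2}=\frac{|q|}{|u|}\,|dw|.
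\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lemma:Reflection}]
Let $\gamma$ be an automorphism of $\D$. The osculating map of $\varphi\circ\gamma$ at $z$ is $M_{\gamma(z)}\circ\gamma$, so replacing $\varphi$ by $\varphi\circ\gamma$ replaces $\sigma$ by $\gamma^{-1}\circ\sigma\circ\gamma$. This proves the first assertion, and reduces the others to the case $z=0$, $\varphi'(0)=r(w)$. There $R(0)=a(0)=p(w)$, and $R'(0)=a'(0)-a(0)^2=\frac12\{\varphi,z\}(0)=q(w)r(w)^2$. Both claims now follow from $1-|p|^2=-ru$.
\end{proof}

\begin{example}[The regular polygon]
For a regular $k$-gon we may take $\varphi'(z)=(1-z^k)^{-2/k}$, which gives $\sigma(z)=\overline{z}^{\,k-1}$. There are $k-2$ critical points of $\sigma$ in $\D$, all located at its single fixed point.
\end{example}

Bounding the number of anti-holomorphic fixed points by means of Fatou's theorem is a method of Khavinson \& \'Swi\k{a}tek \cite{KS}. It has been applied to gravitational lenses \cite{KN}, quadrature domains \cite{LM}, the Green function of a torus \cite{BE}, and the torsion function \cite{LR}. For a simple polygon $R$ is rational. In fact it is a quotient of Blaschke products whose degrees are determined by the numbers of convex and reflex vertices \cite{CP}, and so \cite{KN} yields a bound linear in the total number of vertices. For curved sides or for domains with holes, $R$ is in general transcendental. Moreover, the number of zeros of $q$ is not controlled by $k$ and $h$. Our task is to show that only $k+2h-2$ of them matter.

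\section{Singular Values of the Osculating Reflection}\label{sec:Singular}

\begin{definition}[Singular set]\label{def:Singular}
A finite set $A\subset\Omega$ is a {\it singular set} for $\sigma$ if the following holds. For each simply connected domain $U\subset\D\setminus\varphi^{-1}(A)$ and each $z_0\in\D$ with $\sigma(z_0)\in U$, there is an anti-holomorphic $g:U\rightarrow\D$ such that $\sigma\circ g=\mathrm{id}$ and $g(\sigma(z_0))=z_0$.
\end{definition}

The map $\sigma$ is constant only if $\varphi$ is M\"obius. For bounded $\Omega$ this means that $\Omega$ is a disk, where the bounds of Theorem \ref{thm:Main} are trivial. We exclude this case from now on. The goal of this section is the following theorem.

\begin{theorem}\label{thm:Singular}
If $\Omega$ is of type $(k,h)$, then $\sigma$ has a singular set with at most $k+2h-2$ points.
\end{theorem}

\subsection{Boundary Behavior}
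Let $\Omega$ be a polygonal domain, and let $v\in\partial\Omega$ have interior angle $\alpha\pi$, where $\alpha=1$ if $v$ lies on an open side. After a rigid motion, $v=0$ and $\Omega$ coincides near $0$ with the sector $\{w=\rho e^{i\theta}:0<\theta<\alpha\pi\}$. Put $\tau=w^{1/\alpha}$.

\begin{lemma}\label{lemma:Boundary}
Near $v$ we have
\begin{equation}\label{eqn:Boundary}
r=2\alpha\rho\sin\left(\frac{\theta}{\alpha}\right)E(\tau),\qquad u=\frac{1}{2\alpha\rho}\sin\left(\frac{\theta}{\alpha}\right)C(\tau),\qquad q=\frac{\alpha^{-2}-1+O(\tau^2)}{4w^2},
\end{equation}
where $E$ and $C$ are real analytic near $\tau=0$, $E(0)=1$, and $C(0)=\alpha^2-1$. If $\alpha=1$ then $C=O(|\tau|^2)$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lemma:Boundary}]
Regard a branch of $\psi$ as a function of $\tau$ in a small upper half-disk. Its modulus tends to $1$ along the diameter, so it extends by reflection, with non-zero derivative on the diameter. Composing with a M\"obius map of $\D$ onto the upper half-plane gives a conformal germ $f$ at $0$ which is real on $\R$. Then
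$$r=2\alpha|\tau|^{\alpha-1}H(\tau),\qquad H:=\frac{\Im f}{|f'|}.$$
The function $H$ is real analytic and odd in $\Im\tau$, so $H=E\,\Im\tau$ with $E$ real analytic and $E(0)=1$. Write $\beta=\alpha-1$, and let $D=\tau\partial_\tau+\overline{\tau}\partial_{\overline{\tau}}$. Since $\Delta_w=\alpha^{-2}|\tau|^{2-2\alpha}\Delta_\tau$,
$$u=\frac{|\tau|^{-\alpha-1}}{2\alpha}\left(\beta^2H+2\beta DH+|\tau|^2\Delta_\tau H\right).$$
The bracket is again real analytic and odd in $\Im\tau$. Hence it equals $C\,\Im\tau$ with $C(0)=\beta^2+2\beta=\alpha^2-1$, and $C=O(|\tau|^2)$ when $\beta=0$. The formula for $q$ is the chain rule for the Schwarzian derivative of $f(w^{1/\alpha})$.
\end{proof}

We will use three consequences of Equation \ref{eqn:Boundary}.
\begin{enumerate}
\item[(a)] At every boundary point other than a convex vertex, $\liminf u\geq0$.
\item[(b)] At every boundary point, $\liminf|p|^2=\liminf(1+ru)\geq\min\{1,\alpha^2\}$. Hence $\Crit(r)$ is a compact subset of $W$.
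\item[(c)] Near a convex vertex, $u<0$, $\partial_\rho u>0$, and $|q|\geq c\rho^{-2}$ for some $c>0$. On the arc $\rho=\delta$, the function $2\alpha\delta u$ converges in $C^2([0,\alpha\pi])$ to $(\alpha^2-1)\sin(\theta/\alpha)$ as $\delta\to0$. So for fixed $\epsilon>0$ and small $\delta$, the set $\{u\leq-\epsilon\}$ meets this arc in a single subarc $\theta_1\leq\theta\leq\theta_2$, with $\partial_\theta u<0$ at $\theta_1$ and $\partial_\theta u>0$ at $\theta_2$.
\end{enumerate}

\subsection{Zeros of the Schwarzian Derivative}
We first record the total index of $\nabla r$.

\begin{lemma}\label{lemma:Index}
Let $\Omega$ be a bounded domain with $h$ holes, and let $\eta\in(0,\max r)$ be a regular value of $r$. Then $\deg(\nabla r,\{r\geq\eta\})\geq1-h$. If $\Omega$ is polygonal and $\eta$ is small, equality holds.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lemma:Index}]
The set $X=\{r\geq\eta\}$ is compact, and $\deg(\nabla r,X)=\chi(X)$ by the Poincar\'e--Hopf theorem. As $r$ has no local minima, each hole of $X$ contains a hole of $\Omega$. Thus $\chi(X)\geq1-h$. In the polygonal case, by (b), there is a compact connected subset of $\Omega$ which contains $\Crit(r)$ and separates the components of $\partial\Omega$ from one another. For small $\eta$ it lies in $X$. Every component of $X$ contains a critical point, so $X$ is then connected and has exactly $h$ holes.
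\end{proof}

\begin{lemma}\label{lemma:Zeros}
If $\Omega$ is a polygonal domain with $k$ convex vertices and $h$ holes, then $q$ has at most $k+2h-2$ zeros in $W$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lemma:Zeros}]
Fix a finite set $Z_0$ of zeros of $q$ in $W$. By (b) there is a regular value $-\epsilon<0$ of $u$ such that $u<-\epsilon$ on $Z_0\cup\Crit(r)$. Let $v_1,\dots,v_k$ be the convex vertices, take $\delta$ small, and set
$$K:=\{u\leq-\epsilon\}\setminus\bigcup_{j=1}^k\D_\delta(v_j).$$
By (a) and (c), $K$ is a compact subset of $\Omega$ whose boundary is made of level curves of $u$ and $k$ circular arcs, meeting transversally. Its interior contains $Z_0\cup\Crit(r)$, and $\nabla u\neq0$ on $\partial K$. We compute $\deg(\nabla u,K)$ in two ways.

First, let $Z$ be the number of zeros of $q$ in $K$, with multiplicity. Since $\nabla u=\overline{q\,\nabla r}$, the argument principle gives
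\begin{equation}\label{eqn:DegreeOne}
\deg(\nabla u,K)=-Z-\deg(\nabla r,K).
\end{equation}
As $K$ contains all zeros of $\nabla r$, Lemma \ref{lemma:Index} shows that $\deg(\nabla r,K)=1-h$.

Second, we compare $\nabla u$ with the outer normal of $K$, whose total turning, corners included, is $2\pi\chi(K)$. The two have the same direction along the level curves. A circular arc is traversed from $\theta_2$ to $\theta_1$, and along it we measure angles from the radial direction $\partial_\rho$. By (c), the angle of $\nabla u$ stays in $(-\frac{\pi}{2},\frac{\pi}{2})$, passing from some $\omega_2>0$ to some $\omega_1<0$. The normal turns from $\omega_2$ to $\pi$ at the first corner, and from $\pi$ to $2\pi+\omega_1$ at the second. So $\nabla u$ loses one full turn at each arc, and
\begin{equation}\label{eqn:DegreeTwo}
\deg(\nabla u,K)=\chi(K)-k.
\end{equation}

It remains to estimate $\chi(K)$. Suppose that a hole $G$ of $K$ contains no hole of $\Omega$. Then $\Cl(G)\subset\Omega$. Also $G$ misses each $\D_\delta(v_j)$, since it would otherwise contain $v_j$. Thus $u>-\epsilon$ in $G$ while $u\leq-\epsilon$ on $\partial G$, which is impossible for a subharmonic function. Hence $K$ has at most $h$ holes and $\chi(K)\geq1-h$. Equations \ref{eqn:DegreeOne} and \ref{eqn:DegreeTwo} now give
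$$\#Z_0\leq Z=k-\chi(K)-(1-h)\leq k+2h-2.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{thm:Singular}}

\subsubsection{Polygonal Domains}\label{subsubsec:Lifting}
Let $\Omega$ be polygonal, and set
$$A:=\{\varphi(\sigma(z)):\varphi(z)\in W,\ q(\varphi(z))=0\},\qquad V:=\varphi^{-1}(A).$$
Since $\sigma$ commutes with deck transformations, each zero of $q$ in $W$ contributes one point to $A$. So $\#A\leq k+2h-2$ by Lemma \ref{lemma:Zeros}. By Equation \ref{eqn:Pullback}, $\sigma$ is a local homeomorphism at each point of $\sigma^{-1}(\D\setminus V)$. By the monodromy theorem, it is enough to prove that smooth paths $\gamma:[0,1]\rightarrow\D\setminus V$ can be lifted by $\sigma$ from any preimage of $\gamma(0)$.

Suppose a lift is defined on $[0,t_0)$, and let $\ell$ be its image under $\varphi$, which is a path in $W$. By Equation \ref{eqn:Pullback}, $\int_\ell|q||u|^{-1}|dw|$ is at most the hyperbolic length of $\gamma$, and so is finite. Since $|p|<1$ in $W$, Equation \ref{eqn:Identities} gives
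$$\bigl|d\log|u|\bigr|\leq2\frac{|q|}{|u|}\,|dw|.$$
Therefore $u$ stays between two negative constants on $\ell$, and consequently $\int_\ell|q||dw|<\infty$. By (a), the first fact keeps $\ell$ away from all boundary points other than the convex vertices. By (c), the second keeps it away from these too. So $\ell$ lies in a compact subset of $W$.

The limit set of $\ell$ as $t\to t_0$ is connected. If it were not a single point, it would contain a point where $q\neq0$, and $\ell$ would cross a small annulus about that point infinitely often. This contradicts $\int_\ell|q||dw|<\infty$. Hence $\ell$ converges in $W$. As $\varphi$ is a covering map, the lift converges in $\D$ to a preimage of $\gamma(t_0)$, and can be continued.

\subsubsection{Limits of Polygonal Domains}
Now let $\Omega_j\to\Omega$ be as in Definition \ref{def:Type}. We use Hejhal's theorem \cite{Hejhal}:

{\it If hyperbolic plane domains $\Omega_j$ converge to a hyperbolic domain $\Omega$ in the sense of Carath\'eodory with respect to $w_0$, then their covering maps, normalized by $\varphi_j(0)=w_0$ and $\varphi_j'(0)>0$, converge locally uniformly to that of $\Omega$.}

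It follows that $\sigma_j\to\sigma$ locally uniformly in the spherical metric. After passing to a subsequence, the singular sets $A_j$ constructed above converge to a set $A'\subset\Ch$ of at most $k+2h-2$ points. We claim that $A:=A'\cap\Omega$ is a singular set for $\sigma$.

Let $U$ and $z_0$ be as in Definition \ref{def:Singular}, and let $U'\ni\sigma(z_0)$ be a simply connected domain compactly contained in $U$. For large $j$, $\varphi_j(U')$ misses $A_j$. As $\sigma$ is non-constant, Hurwitz's theorem gives $z_j\to z_0$ with $\sigma_j(z_j)=\sigma(z_0)$. Let $g_j:U'\rightarrow\D$ be the inverse branch of $\sigma_j$ with $g_j(\sigma(z_0))=z_j$. By Montel's theorem a subsequence converges to some $g$ with $g(\sigma(z_0))=z_0$. The maximum principle gives $g(U')\subset\D$, and then $\sigma\circ g=\mathrm{id}$. In particular $\sigma$ is injective near $z_0$, so $g$ is unique. Exhausting $U$ by such $U'$ proves the claim.\qed

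\section{Counting the Critical Points}\label{sec:Counting}
We now pass from singular values to fixed points. The following is a form of Fatou's theorem which accounts for degenerate critical points of $r$. We include the proof because $\sigma$ does not map $\D$ to itself.

\begin{theorem}\label{thm:Fatou}
Let $\Omega$ be a hyperbolic domain other than a strip, and suppose $\sigma$ is non-constant and has a singular set $A$. Then every critical point of $r$ is isolated and has finite multiplicity, each $\mu(w)+\ind(w)$ is non-negative, and
\begin{equation}\label{eqn:Fatou}
\sum_{w\in\Crit(r)}\frac{\mu(w)+\ind(w)}{2}\leq\#A.
\end{equation}
The term belonging to $w$ vanishes only if $w$ is a non-degenerate saddle.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:Fatou}}
Put $V=\varphi^{-1}(A)$, a closed discrete subset of $\D$, and let $F=\sigma\circ\sigma$ where this is defined. Fix $w\in\Crit(r)$ and normalize $\varphi(0)=w$, so that $\sigma(0)=0$.

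\subsubsection{Local Structure of a Fixed Point}
Differentiating Equation \ref{eqn:Radius} gives
$$\overline{\partial}\log(r\circ\varphi)=\frac{\overline{1+za}}{1-|z|^2}\,(\sigma(z)-z).$$
So $\mu(w)$ and $\ind(w)$ are the multiplicity and index of the zero of $\sigma(z)-z$ at $0$, where its Jacobian is $1-|R'(0)|^2$. If $|R'(0)|>1$, then $\mu=1$, $\ind=-1$, and $w$ is a non-degenerate saddle. If $|R'(0)|<1$, then $\mu=\ind=1$ and $0$ is attracting.

Suppose that $|R'(0)|=1$. After a rotation, $\sigma(z)=\overline{z}+O(|z|^2)$. We first show that $F$ is not the identity near $0$. If it were, $\sigma$ would be its own local inverse. This inverse continues along every path in $\D\setminus V$ with values in $\D$, and the continuation can only be $\sigma$. So $\sigma(\D\setminus V)\subset\D$, and hence $\sigma(\D)\subset\D$ because $\sigma$ is open. The Schwarz lemma gives $R(z)=z$. Then $\varphi'=c/(1-z^2)$ and $\Omega$ is a strip, which was excluded.

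Write $z=x+iy$, so that $\sigma(z)-z=-2iy+O(|z|^2)$. The imaginary part vanishes along an analytic curve $y=O(x^2)$. On this curve $\sigma(z)-z=e(x)$ is real, and
$$F(z)-z=\sigma(z+e(x))-\sigma(z)+e(x)=(2+o(1))\,e(x).$$
As $F\neq\mathrm{id}$, we have $e(x)=bx^m+O(x^{m+1})$ for some real $b\neq0$ and $m\geq2$. Thus $w$ is isolated and $\mu(w)=m$. Its index is $-\operatorname{sgn}b$ if $m$ is odd and $0$ if $m$ is even. Furthermore,
$$F(z)=z+2bz^m+O(z^{m+1}).$$
The attracting directions of $F$ are the $m-1$ unit vectors $d$ with $bd^{m-1}<0$. Exactly $1+\ind(w)$ of them are real, and $\sigma$ acts on them by conjugation. Hence they form $\frac12(\mu(w)+\ind(w))\geq1$ classes $\{d,\overline{d}\}$.

In every case, then, the term of $w$ in Equation \ref{eqn:Fatou} counts its {\it attractors}, by which we mean either an attracting fixed point or a class of attracting directions.

\subsubsection{Each Attractor Captures a Singular Value}
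Fix an attractor at $0$. Let $B$ be the set of points whose $\sigma$-orbit remains in $\D$ and whose $F$-orbit tends to $0$, tangentially to $d$ in the case of a class $\{d,\overline{d}\}$. We claim that $B$ meets $V\cup\sigma(V)$. If $R'(0)=0$, then no inverse branch of $\sigma$ passes through $0$, so $0\in V$ and we are done.

Otherwise we use the Koenigs coordinate or the Fatou coordinate (\cite{Milnor}, \S8 and \S10). Its inverse is a univalent map $\Psi:U_0\rightarrow B$ with $F\circ\Psi=\Psi\circ L$. Here either $U_0$ is a disk about $0$ and $L(t)=|R'(0)|^2t$, or $U_0$ is a right half-plane and $L(t)=t+1$. In both cases the sets $L^{-j}(U_0)$ increase to $\C$.

Assume that $B$ misses $V\cup\sigma(V)$, and fix $t_0\in U_0$. On the simply connected domain $\Psi(U_0)$ there is an inverse branch $g_1$ of $\sigma$ taking $\Psi(L(t_0))$ to $\sigma(\Psi(t_0))$. Its image is simply connected and misses $V$. On this image there is a second inverse branch $g_2$ taking $\sigma(\Psi(t_0))$ to $\Psi(t_0)$. Then $g_2\circ g_1\circ\Psi\circ L$ is a univalent map of $L^{-1}(U_0)$ into $B$. It agrees with $\Psi$ near $t_0$, so it extends $\Psi$. Repeating this, we extend $\Psi$ to a univalent map $\C\rightarrow\D$, contradicting Liouville's theorem. This proves the claim.

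So for each attractor there is $v\in V$ whose $\sigma$-orbit converges to it. An orbit converges to at most one attractor. Also, $\sigma$ commutes with the deck group, which acts freely on $\D$. Hence $\varphi(v)\in A$ determines both the point $w\in\Crit(r)$ and the attractor at $w$. Equation \ref{eqn:Fatou} follows.\qed

\subsection{Proof of Theorem \ref{thm:Main}}
Put $N=k+2h-2$.

\subsubsection{The Upper Bound}
By Theorem \ref{thm:Singular}, Equation \ref{eqn:Fatou} holds with $\#A\leq N$. A local maximum has index $1$ and so contributes at least $1$ to the sum. Thus there are at most $N$ local maxima. If $\eta\in(0,\max r)$ is a regular value, then $\{r\geq\eta\}$ contains finitely many critical points, and by Lemma \ref{lemma:Index} these satisfy
$$\sum\mu(w)=\sum\bigl(\mu(w)+\ind(w)\bigr)-\deg(\nabla r,\{r\geq\eta\})\leq2N-(1-h)=2k+5h-5.$$
Letting $\eta\to0$ gives the bound.

\subsubsection{Extremal Domains}
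Start with three mutually tangent disks with disjoint interiors. They enclose one curvilinear triangle. Call a tangency point a {\it corner} if it lies on the boundary of the unbounded complementary component. Placing a small disk in the outer cusp at a corner, tangent to both disks there, adds one corner and one triangle. We do this $k-3$ times. Next, $h$ times in succession, we inscribe a disk in one of the triangles, which replaces it by three. The result is a closed chain of $k$ disks joined at $k$ corners, which surrounds $h$ further disks and $N$ disjoint open triangles.

In each disk inscribe a convex polygon with short sides, whose vertices include the corners on that disk and no other tangency point. Let $\Omega$ be the bounded component of the complement of these $k+h$ closed polygons. It is a polygonal domain with $h$ holes, its convex vertices are the $k$ corners, and it contains each of the $N$ triangles.

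If the polygon inscribed in $\D_s(c)$ contains $\D_{s'}(c)$, then comparison with the exterior of the latter disk gives $r\leq2s\log(s/s')$ on $\Omega\cap\partial\D_s(c)$. Hence, as the sides shrink, $r\to0$ uniformly on the boundary of each triangle $T$. On the other hand $r(w)\geq\operatorname{dist}(w,\partial T)$ in $T$. So for sufficiently short sides, $r$ has a local maximum in each triangle.

These $N$ maxima exhaust the right hand side of Equation \ref{eqn:Fatou}. Therefore they are non-degenerate, and all other critical points are non-degenerate saddles. By Lemma \ref{lemma:Index} there are $N-1+h$ saddles, for a total of $2k+5h-5$ critical points.\qed

\section{The Punctured Plane}\label{sec:Punctured}
The same argument applies to the Poincar\'e metric of a finitely punctured plane.

\begin{theorem}\label{thm:Punctured}
If $\Omega=\C\setminus\{w_1,\dots,w_n\}$ with $n\geq2$, then $r$ has at most $2n-3$ local maxima and at most $5n-7$ critical points, counted with multiplicity. There are configurations for which these numbers are $2n-O(\sqrt{n})$ and $5n-O(\sqrt{n})$.
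\end{theorem}
\begin{proof}[Proof of Theorem \ref{thm:Punctured}]
At each puncture, including $\infty$, there is a local conformal coordinate $t$ vanishing at the puncture in which $r=2|t|\log(1/|t|)/|t'(w)|$. Consequently
$$\nabla r\sim2\frac{w-w_j}{|w-w_j|}\log\frac{1}{|w-w_j|}\quad(w\to w_j),\qquad\nabla r\sim2\frac{w}{|w|}\log|w|\quad(w\to\infty).$$
So $W$ is compactly contained in $\Omega$, and the total index of $\nabla r$ is $1-n$. Also $u=(|p|^2-1)/r$ is positive near $\infty$ and tends to $0$ there.

Let $K=\{u\leq-\epsilon\}$, with $\epsilon$ chosen as in Lemma \ref{lemma:Zeros}. By the maximum principle each hole of $K$ contains some $w_j$. So does the unbounded component of $\C\setminus K$, since otherwise $u\leq0$ on it. Hence $K$ has at most $n-1$ holes, and $\deg(\nabla u,K)=\chi(K)\geq2-n$. Equation \ref{eqn:DegreeOne} shows that $q$ has at most $2n-3$ zeros in $W$. The argument of \S\ref{subsubsec:Lifting}, in which the path $\ell$ now stays away from the boundary automatically, gives a singular set of at most $2n-3$ points. By Theorem \ref{thm:Fatou} there are at most $2n-3$ local maxima, and
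\begin{equation}\label{eqn:PuncturedCount}
\sum\mu(w)=\sum\bigl(\mu(w)+\ind(w)\bigr)+n-1\leq5n-7.
\end{equation}

For the examples, let $\Lambda$ be the equilateral triangular lattice with unit spacing. The hyperbolic radius of $\C\setminus\Lambda$ has threefold symmetry about the center $c$ of each lattice triangle. So $\partial r=\partial^2r=0$ at $c$, and $c$ is a non-degenerate maximum by Lemma \ref{lemma:Identities}. By Hejhal's theorem there is an absolute constant $s$ with the following property: if $\Lambda'\subset\Lambda$ contains $\Lambda\cap\D_s(c)$, then the hyperbolic radius of $\C\setminus\Lambda'$ has a local maximum in $\D_{1/10}(c)$. If $\Lambda'$ consists of $n$ lattice points nearest the origin, this applies to $2n-O(\sqrt{n})$ centers. The equality in Equation \ref{eqn:PuncturedCount} then gives $5n-O(\sqrt{n})$ critical points.
\end{proof}

In contrast to Theorem \ref{thm:Main}, we do not claim that the additive constants in Theorem \ref{thm:Punctured} are optimal.

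\end{document}
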